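\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\cL{{\mathcal L}}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}
\title[Cubic and quartic points over number fields]{Modular curves with infinitely many cubic\\ or quartic points over a number field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every number field $K$, we determine the modular curves $X_0(N)$ with infinitely many cubic points over $K$, and those with infinitely many quartic points over $K$.
\end{abstract}

\maketitle \setcounter{section}{-1}
\section{Introduction}

Let $X$ be a smooth projective curve over a number field $K$. A point $P$ of $X$ is {\it cubic} (resp.\ {\it quartic}) {\it over $K$} if $[K(P):K]=3$ (resp.\ $4$). The curve is {\it trielliptic} (resp.\ {\it tetraelliptic}) {\it over $K$} if it has a $K$-morphism of degree $3$ (resp.\ $4$) to an elliptic curve. The gonality ${\rm Gon}(X)$ and the words hyperelliptic and bielliptic always refer to $\C$.

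Harris and Silverman \cite{H-S} and Abramovich and Harris \cite{A-H} related infinite sets of points of small degree to maps onto $\P^1$ and onto elliptic curves. Debarre and Fahlaoui \cite{D-F} found another source of such points, and Kadets and Vogt \cite{K-V} showed that over a fixed field it has to be considered already in degree $3$.

For the modular curves $X_0(N)$ over $\Q$, quadratic points were treated by Bars \cite{B}. Jeon \cite{J} proved that $X_0(N)$ has infinitely many cubic points over $\Q$ exactly when $N$ lies in
$$\cL_3=\{1\text{--}29,31,32,34,36,37,43,45,49,50,54,64,81\}.$$
Hwang and Jeon \cite{H-J} and Derickx and Orli\'c \cite{D-O} found the corresponding set for quartic points:
\begin{align*}
\cL_4=\{&1\text{--}75,77\text{--}83,85\text{--}89,91,92,94\text{--}96,98\text{--}101,103,104,107,111,\\
&118,119,121,123,125,128,131,141\text{--}143,145,155,159,167,191\}.
\end{align*}
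Quintic points are studied in \cite{DHJO}, and maps of degree at most $100$ to elliptic curves in \cite{DJKO}. All these classifications are over $\Q$. We extend the cubic and quartic ones to every number field. Elliptic curves are labelled as in \cite{C}.

\begin{Thm}\label{cubic}
The curve $X_0(N)$ has infinitely many cubic points over a number field $K$ if and only if one of the following holds.
\begin{enumerate}
\item[(a)] $N\in\cL_3$.
\item[(b)] $N\in\{30,33,35,39,40,41,48\}$ and $J_0(N)(K)$ is infinite.
\item[(c)] $(N,D)\in\{(38,-3),(44,-2),(53,-15),(61,-1)\}$ and $\sqrt D\in K$.
\item[(d)] $(N,E)$ appears in the following table and $E(K)$ is infinite.
$$\begin{array}{c|cccccccc}
N&38&42&52&57&63&72&73&98&108\\ \hline
E&\rm19A&\rm21A&\rm52A&\rm57B&\rm21A&\rm24A&\rm73A&\rm49A&\rm36A
\end{array}$$
\item[(e)] $N=108$, $\sqrt{-3}\in K$ and $X_0(27)(K)$ is infinite.
\end{enumerate}
\end{Thm}

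Put
\begin{align*}
\mathcal T=\{&76,84,90,105,108,109,110,112,117,120,124,\\
&126,135,136,144,147,160,171,176,184,188\}.
\end{align*}

\begin{Thm}\label{quartic}
The curve $X_0(N)$ has infinitely many quartic points over a number field $K$ if and only if one of the following holds.
\begin{enumerate}
\item[(a)] $N\in\cL_4$.
\item[(b)] $N=109$ and $\sqrt{-7}\in K$.
\item[(c)] $N\in\mathcal T$, and there is a morphism of degree $4$ over $\Q$ from $X_0(N)$ to an elliptic curve $E/\Q$ with $E(K)$ infinite.
\end{enumerate}
\end{Thm}

The pairs $(N,E)$ admitting a morphism as in (c) form a finite set independent of $K$. It can be computed by the algorithm of \cite{DJKO}, and we do not tabulate it. Every nonzero abelian variety has positive rank over some number field, so we obtain the following.

\begin{Cor}
The curve $X_0(N)$ has infinitely many cubic points over some number field if and only if
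$$N\in\{1\text{--}45,48,49,50,52,53,54,57,61,63,64,72,73,81,98,108\}.$$
It has infinitely many quartic points over some number field if and only if $N\in\cL_4\cup\mathcal T$.
\end{Cor}

Two difficulties appear over $K$. First, $X_0(N)$ can have elliptic quotients that are not defined over $\Q$; see \cite{BKS} for examples with $N=126$. Theorem \ref{descent} shows that only one level gains anything from them, which accounts for case (e). Secondly, a factor of $J_0(N)$ can no longer be discarded for having rank zero. We therefore describe the elliptic curves in $W_d$ geometrically, allowing infinitely many points of smaller degree. Degrees $d\geq5$ are not treated here.

\section{Preliminaries}

Let $X$ be a curve of genus $g$ over $K$ with a $K$-point. Write $J$ for its Jacobian and $W_d\subset{\rm Pic}^d(X)$ for the locus of effective classes.

\begin{Thm}\label{general}
\begin{enumerate}
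\item[(a)] \cite[Theorem 4.2]{BELOV} Suppose that $X$ has infinitely many points of degree $d$ and no function of degree $d$ over $K$. Then $[x]+A\subset W_d$ for a closed point $x$ of degree $d$ and an abelian subvariety $A\subset J$ of positive rank.
\item[(b)] \cite{D-F} If $d<g$, a translate of an abelian variety in $W_d$ has dimension at most $d/2$.
\item[(c)] \cite[Theorems 1.2, 1.3]{K-V} If $g\geq8$ and $X$ has infinitely many quartic points but finitely many of smaller degree, then $X$ has a $K$-morphism of degree $4$ to $\P^1$ or to an elliptic curve of positive rank.
\end{enumerate}
\end{Thm}

In (a) we may take $A$ simple over $K$. As $x$ is irreducible, $h^0(x)=1$ and the divisors of the family $[x]+A$ have no common point. Conversely, a function of degree $d$ gives infinitely many points of degree $d$, by Hilbert's irreducibility theorem. So does a map of degree $d$ to an elliptic curve of positive rank, if $X$ has finitely many points of degree at most $d/2$.

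We collect what is needed about $X_0(N)$.

\begin{Thm}\label{list}
\begin{enumerate}
\item[(a)] \cite{O,Ha-Sh,J} For $N\in\cL_3$ there is a function of degree $3$ over $\Q$. The other curves of genus at most $4$ are the hyperelliptic curves of genus $3$ in Theorem \ref{cubic}(b), and those of genus $4$ with $N=38,44,47,53,61$. For $N\notin\cL_3$ there is a function of degree $3$ over $K$ exactly in the cases of Theorem \ref{cubic}(c).
\item[(b)] \cite{B,D-O,N-O} Every hyperelliptic or bielliptic $X_0(N)$ has a function of degree $4$ over $\Q$. For $N\in\cL_4$ there is a $\Q$-morphism of degree $4$ to $\P^1$ or to an elliptic curve of positive rank.
\item[(c)] \cite{J-P,N-O} For $N\notin\cL_4$ we have ${\rm Gon}(X_0(N))\geq5$, except that ${\rm Gon}(X_0(109))=4$. The even $N>72$ of gonality at most $4$ are $74,78,80,88,92,94,96,98,100,104,142$.
\item[(d)] \cite{DJKO} The curves of genus at least $4$ that are trielliptic over $\Q$ are those with $N=54,81$ and those in Theorem \ref{cubic}(d). For $N\notin\cL_4$, $X_0(N)$ is tetraelliptic over $\Q$ if and only if $N\in\mathcal T$.
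\item[(e)] \cite{K-M,Har} If $g\geq2$ and $N\neq37,63,108$, every automorphism of $X_0(N)$ comes from the normalizer of $\Gamma_0(N)$.
\end{enumerate}
\end{Thm}

The fields in (a) are those of the rulings of the canonical quadrics. For $N=38,44,53,61$ these quadrics have the diagonal forms $\la1,2,-3,2\ra$, $\la1,-1,-1,-2\ra$, $\la1,-1,3,5\ra$, $\la1,-1,1,1\ra$ over $\Q$.

Let $\psi(N)$ be the index of $\Gamma_0(N)$ and $c(N)$ the number of rational cusps. Ogg's count \cite{O} gives, for a prime $\ell\nmid N$,
\begin{equation}\label{ogg}
|X_0(N)(\F_{\ell^2})|\geq\tfrac{\ell-1}{12}\psi(N)+c(N).
\end{equation}

For $h\mid24$ and $h^2\mid N$, let $S_h$ be the automorphism $\tau\mapsto\tau+1/h$, and put $S_h'=w_NS_hw_N$. Both are defined over $\Q(\zeta_h)$. The map $X_0(N)\to X_0(N/h^2)$, $\tau\mapsto h\tau$, is Galois, with a group $G_h$. If $h$ is prime to $N/h^2$ and $h=2,3,4$, then $G_h=\la S_h,S'_h\ra$ is $\mathfrak S_3,\mathfrak A_4,\mathfrak S_4$ respectively.

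We write $\nu(u)$ for the number of fixed points of an involution $u$. For Atkin--Lehner involutions it is given by the class number formula of \cite{O}. For $S_2$ it follows from $X_0(N)/S_2\cong X_0(N/2)$. Coefficients of newforms and modular degrees are those of the tables \cite{C,St}.

The {\it old class} of a newform $f$ is the span of the forms $f(j\tau)$ of level $N$. We use the following facts about the twist $f_\chi$ by a quadratic character of conductor $p^c$ \cite{A-L,A-Li}. Let $a$ be the exponent of $p$ in the level of $f$. The exponent for $f_\chi$ is at most $\max(a,2c)$, with equality if $a\neq2c$. If $p$ is odd and $a<2$, then $w_{p^2}f_\chi=\chi(-1)f_\chi$. For a prime $\ell\neq p$ exactly dividing the level, twisting multiplies the eigenvalue of $w_\ell$ by $\chi(\ell)$.

We use a Hermitian version of the degree pairing of \cite{D-O}. Give differentials the inner product $\frac i2\int\alpha\wedge\bar\beta$. For a map $\pi:X\to E$ to an elliptic curve, let $\omega_\pi$ be the pull-back of a differential of norm $1$. Then
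$$|\omega_\pi|^2=\deg\pi,\qquad n(\pi,\pi'):=|\la\omega_\pi,\omega_{\pi'}\ra|^2=\deg(\pi_*\pi'^*)\in\Z.$$
For $t\in{\rm End}(J)$, the number $\lambda(t):=\la t\omega_\pi,\omega_\pi\ra$ lies in ${\rm End}(E)\subset\C$. In particular it is an integer if it is real or if $E$ has no complex multiplication (CM).

\begin{Lem}\label{pairing}
\begin{enumerate}
\item[(a)] If $(\pi,\pi'):X\to E\times E'$ is birational onto its image, then $n(\pi,\pi')\leq\deg\pi\deg\pi'+1-g$.
\item[(b)] If $u$ is an involution and $\pi u\neq\pi$, then $\lambda(u)\leq\deg\pi-\nu(u)/2$.
\end{enumerate}
\end{Lem}
\begin{proof}
The image in (a) has self-intersection $2(\deg\pi\deg\pi'-n(\pi,\pi'))$; apply adjunction. In (b) we may assume $\nu(u)>0$. Then $\pi-\pi u$ is nonconstant, has degree $2\deg\pi-2\lambda(u)$, and vanishes at the fixed points of $u$.
\end{proof}

Finally, we need the linear form of Kneser's theorem.

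\begin{Thm}\cite{HLX}\label{kneser}
Let $U,U'$ be nonzero subspaces of a finite separable field extension, $UU'$ the span of their products, and $H$ the subfield stabilizing $UU'$. Then $\dim UU'\geq\dim U+\dim U'-\dim H$.
\end{Thm}

\section{Trielliptic and tetraelliptic curves over number fields}

In this section $X=X_0(N)$, and $\pi:X\to E$ is a $K$-morphism of degree $d$ to an elliptic curve, where
$$d=3\text{ and }g\geq5,\qquad\text{or}\qquad d=4\text{ and }N\notin\cL_4.$$
Put $\omega=\omega_\pi$. We say that $\pi$ {\it descends} if $X$ has a $\Q$-morphism of degree $d$ to an elliptic curve that is $K$-isogenous to $E$.

\begin{Thm}\label{descent}
The map $\pi$ descends, except possibly when $d=3$, $N=108$, $\sqrt{-3}\in K$ and $E$ is $K$-isogenous to $X_0(27)$.
\end{Thm}

We first construct some maps and exclude some others.

\begin{Lem}\label{maps}
\begin{enumerate}
\item[(a)] For each pair in Theorem \ref{cubic}(d), $X_0(N)$ has a $\Q$-morphism of degree $3$ to a curve in the given isogeny class.
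\item[(b)] The same holds in degree $4$ for {\rm (90, 15A), (108, 27A), (108, 54B), (112, 14A), (135, 15A), (135, 27A), (144, 24A), (144, 36A), (144, 48A), (147, 49A), (160, 32A)}.
\item[(c)] There is a morphism $X_0(108)\to X_0(27)$ of degree $3$ over $\Q(\sqrt{-3})$.
\end{enumerate}
\end{Lem}
\begin{proof}
The curves 52A, 57B, 73A have modular degree $3$, and 54B has modular degree $2$. Together with degeneracy maps this gives (a) and the pairs with 54B, 36A, 49A in (b).

Let $X_0(N')$ have genus $1$, and let $\delta_j:X\to X_0(N')$ be $\tau\mapsto j\tau$. The maps $\delta_j^*$ agree on the Shimura subgroup $\Sigma$ of $J_0(N')$ \cite{L-O}. Hence each map below factors through an isogeny of degree $|\Sigma|$ (cf.\ \cite{DJKO}). Its degree is read off from the Hecke eigenvalues.
$$\begin{array}{c|ccccccc}
N&90&108&112&135&135&144&160\\
N'&15&27&14&15&27&24&32\\ \hline
\text{map}&\delta_1-\delta_6&\delta_1-\delta_2&\delta_1-\delta_4&\delta_1-\delta_9&\delta_1-\delta_5&\delta_1+\delta_3&\delta_1+\delta_5\\
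\text{degree}&16&12&12&16&12&8&8\\
|\Sigma|&4&3&3&4&3&2&2
\end{array}$$
Composing the map of level $144$ with $S_4$ moves its differential to a rational line in the old class of 48A. This proves (b).

For $N=108$ and $N'=27$, the maps $\delta_1,\delta_4$ have degree $6$ and inner product $a_2^2-3=-3$. So $\delta_1-\zeta_3\delta_4$ has degree $9$. On $X_0(27):y^2+y=x^3-7$, the group $\Sigma\cong\mu_3$ is the kernel of $1-\zeta_3$. Thus this map factors through $\sqrt{-3}$.
\end{proof}

\begin{Lem}\label{two}
\begin{enumerate}
\item[(a)] If $(N,d)=(72,3)$, then $\omega$ is not in the old class of {\rm 36A}.
\item[(b)] If $(N,d)=(100,3)$, then $\omega$ is not in the sum of the old classes of level $50$.
\item[(c)] If $(N,d)=(108,3)$ or $(196,4)$, and $\omega$ is in the old class of {\rm 27A} or {\rm 49A} respectively, then $E$ has an automorphism of order $3$ over $K$.
\end{enumerate}
\end{Lem}
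\begin{proof}
For $N=72,100,108,196$ we have $\nu(S_2)=8,8,6,8$, and $X_0(98)$ is not bielliptic. By Lemma \ref{pairing}(b), every conjugate $u$ of $S_2$ has $\lambda(u)\leq-1,-1,0,0$ respectively. In (a), $S_2'=-S_2$ on the old class, a contradiction.

In (b) and (c) the old classes do not contain the sign character of $G_2$. So the sum of $\lambda(u)$ over the three involutions is $3|\omega^{G_2}|^2\geq0$, where $\omega^{G_2}$ is the invariant component. This proves (b). In (c), $\omega$ must lie in the two-dimensional irreducible summand, with all $\lambda(u)=0$. Then $\omega$ is an eigenvector of the elements of order $3$, with eigenvalue $\zeta_3^{\pm1}$.
\end{proof}

The map $\pi$ does not factor through an isogeny of degree $>1$, so $\pi^*$ embeds $E$ in $J$. Call $\pi$ {\it rational} if $\pi^*E$ is defined over $\Q$. If $\pi\gamma$ is rational for some $K$-automorphism $\gamma$, then $\pi$ descends.

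From here to the end of Lemma \ref{p2}, suppose that $\pi$ is a counterexample to Theorem \ref{descent}. Let $M$ be the sum of the old classes of the newforms whose abelian variety has $E$ as a factor over $\overline\Q$. If $E$ has no CM, these newforms are twists of one another \cite{R1}. The twisting characters are quadratic, as one sees from the determinants. If there were only one such newform, $\pi$ would be rational. A CM form is its own quadratic twist. So in every case
\begin{equation}\label{special}
D^2\mid N\quad\text{for some fundamental discriminant }D\neq1.
\end{equation}
In particular $N\neq109$.

\begin{Lem}\label{bound}
Let $\pi_1,\pi_2$ be maps of degree $d$ from $X$ to elliptic curves with non-proportional differentials, and let $n=n(\pi_1,\pi_2)$. Then either $n\leq d^2+1-g$, or $d=4$ and both maps factor through a double cover $X\to Y$ with $3\leq g(Y)\leq5-n/4$. In particular $n\leq8$ if $d=4$ and $g\geq9$.
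\end{Lem}
\begin{proof}
If $(\pi_1,\pi_2)$ is not birational, then $d=4$ and it has degree $2$ onto a curve $Y$. The induced maps on $Y$ have pairing $n/4$, and $g(Y)\geq3$ since ${\rm Gon}(X)>4$. Apply Lemma \ref{pairing}(a) to $X$ or to $Y$.
\end{proof}

\begin{Lem}\label{levels}
The pair $(d,N)$ is one of the following.
\begin{align*}
d=3:\ &63,72,75,80,96,98,99,100,108,121,125,128,169;\\
d=4:\ &90,108,112,117,126,135,144,147,153,160,162,\\
&169,171,175,176,196,289.
\end{align*}
If $N=176$, then $\pi$ and its conjugates factor through a curve $Y=X/u$ of genus at most $5$, where $u$ is a central involution defined over $\Q$.
\end{Lem}
\begin{proof}
Apart from $176$, these are the levels under consideration that satisfy \eqref{special} and $g\leq d^2+1$. Suppose that $g>d^2+1$, and apply Lemma \ref{bound} to $\pi$ and a different Galois conjugate. Then $d=4$, and both maps factor through $Y=X/u$ with $g(Y)\leq5$. Thus
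\begin{equation}\label{many}
\nu(u)\geq2g-18\geq18.
\end{equation}
By Lemma \ref{pairing}(b), both maps are invariant under every involution with more than $16$ fixed points. As they define different subfields, $u$ is the only such involution. Hence $u$ is central and defined over $\Q$.

Let $4\mid N$. Either $u=S_2$ and $X_0(N/2)$ is bielliptic, or $S_2$ acts on $Y$ as an involution with a fixed point and $g(Y/S_2)\leq2$. So ${\rm Gon}(X_0(N/2))\leq4$, and $N\in\{176,192,200,208\}$ by Theorem \ref{list}(c). For $N=192,200,208$, $u$ induces an involution of $X_0(96)$, $X_0(100)$, $X_0(52)$. These curves are neither hyperelliptic nor bielliptic, so $\nu(u)\leq2\cdot12$, $2\cdot8$, $4\cdot4$ respectively. This leaves $N=192$, $g=21$ and $\nu(u)=24$. The orbits of $G_8$ have size $12$ on the $24$ cusps, and size $32$ or $96$ elsewhere. So $u$ fixes $\infty$ and equals $S_2$, which is absurd.

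Let $4\nmid N$ and $9\mid N$. After the substitution $\tau\mapsto3\tau$, the normalizer becomes $\Gamma_0(N/9)$ extended by its Atkin--Lehner matrices. The group $\Gamma_0(N)$ becomes a subgroup of $\pm\Gamma(3)$, and $S_3$ becomes $T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. Cusps have stabilizers of odd order in ${\rm Aut}(X)$. So $u$ is represented by an elliptic matrix $\alpha=\left(\begin{smallmatrix}a&b\\c&-a\end{smallmatrix}\right)$ whose determinant $Q$ divides $a$. Centrality gives $\alpha T\alpha^{-1}\equiv T\pmod3$, so $a^2/Q\equiv1$ and $c^2/Q\equiv0$. Then $3\nmid Q$ and $a^2\equiv Q=-a^2-bc\equiv-a^2$, which is impossible.

In the remaining case $u$ is an Atkin--Lehner involution. Since ${\rm Gon}(X)\leq8$, Abramovich's bound $\psi(N)\leq\frac{800}7{\rm Gon}(X)$ \cite{A} shows that some prime $\ell\leq7$ does not divide $N$. The Weil bound for $Y$ gives $|X(\F_{\ell^2})|\leq2(\ell^2+10\ell+1)$. With \eqref{ogg} and \eqref{special}, this leaves
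$$N=150,245\quad\text{and}\quad N=242,250,275,325,343,361,363,425,529.$$
In the first group all Atkin--Lehner involutions have $\nu\leq12$. In the second group $\nu\leq24$ and $g\geq22$. Both contradict \eqref{many}.
\end{proof}

For these levels $D$ is unique unless $N=128,144$. Suppose that it is unique, with character $\chi$, and that $E$ has no CM. Then $M=M_+\oplus M_-$ is the sum of the old classes of $f$ and $f_\chi$, where $f$ has the smaller level if the levels differ. The field of definition of $\pi^*E$ is $\Q(\sqrt D)$, so $\sqrt D\in K$.

Let $\rho=\pm1$ on $M_\pm$. The Galois representations of $f$ and $f_\chi$ differ by $\chi$. Hence the nontrivial automorphism $\sigma$ of $\Q(\sqrt D)$ sends the line $\C\omega$ to $\C\rho\omega$, and acts on endomorphisms as conjugation by $\rho$. Thus
$$n:=n(\pi,\pi^\sigma)=\la\rho\omega,\omega\ra^2,$$
and a map with differential in $M_+$ or $M_-$ is rational. The differentials of the maps to $E$ span a rational structure $M_\Q$ of $M$. Coordinates are always taken in $M_\R=M_\Q\otimes\R$. If the levels of $f$ and $f_\chi$ differ, then $f$ has rational coefficients and $\rho$ preserves $M_\Q$. In that case $\la\rho\omega,\omega\ra$ is an integer. Finally, reducing $\pi$ at a prime above $\ell\nmid N$ gives
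\begin{equation}\label{count}
\tfrac{\ell-1}{12}\psi(N)+c(N)\leq d\big((\ell+1)^2-a_\ell(f)^2\big).
\end{equation}

\begin{Lem}\label{p5}
$N$ is not divisible by the square of a prime $p\geq5$.
\end{Lem}
\begin{proof}
Here $N\in\{75,98,100,121,125,147,169,175,196,289\}$. The only CM newforms that occur are 121B, with multiplicity one, and 49A. The first gives a rational map, and the second is covered by Lemmas \ref{maps} and \ref{two}(c). So $E$ has no CM. For $N=196$, \eqref{count} reads $62\leq4(16-a_3^2)$, whereas $a_3^2\geq1$ for every non-CM newform of level dividing $196$. By Lemma \ref{two}(b), two cases remain.

In both we use the endomorphisms
$$R=\sum_{a\bmod p}\chi(a)[\tau\mapsto\tau+a/p],\qquad \eta=\sum_{\chi(a)=1}[\tau\mapsto\tau+a/p]$$
of $J$. The operator $R$ multiplies $q^j$ by $\chi(j)\sqrt D$, anticommutes with $\rho$, and has adjoint $\chi(-1)R$.

{\it Case 1: $f$ and $f_\chi$ have level $N$.} On the plane $M$ we have $R=2\eta+1$, so $\lambda(R)\equiv d\pmod2$.

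If $p\equiv3\pmod4$, then $\lambda(R)=0$, so $d=4$ and $N=147$. As $\chi(2)=1$, the number $a_2(f)$ is rational. As $f$ is not a twist of 21A, the tables give $a_2(f)=2$. This contradicts \eqref{count}.

If $p\equiv1\pmod4$, then $\rho$ and $R/\sqrt p$ are anticommuting reflections, so $d^2=n+\lambda(R)^2/p$. Hence $d^2-n=pj^2$ with $j\neq0$ and $j\equiv d\pmod 2$. This forces $d=3$, $p=5$ and $n=4$. By Lemma \ref{bound}, $N=75$. Here $\rho=\pm w_3$, so one of $\pi\pm\pi w_3$ has degree $2$ and its differential is a newform. But the modular degrees of conductor $75$ are all $6$.

{\it Case 2: $p^2\|N$ and $f$ has level $N/p$.} Choose a map $X_0(N/p)\to E$, of degree $k$ say. Let $F$ be its differential, viewed on $X$, and put $w=w_{p^2}$. Then $|F|^2=pk$ and $\la F,wF\ra=-k$. The component of $F$ on the exponents divisible by $p$ has squared norm $k/p$. So $F-wF$, $F+wF$, $RF$ is an orthogonal basis of $M_\Q$, with squared norms
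\begin{equation}\label{norms}
2k(p+1),\qquad 2k(p-1),\qquad k(p^2-1).
\end{equation}
Write $\omega=\omega_1+\omega_2+\omega_3$ accordingly, and put $\alpha_i=2|\omega_i|^2$. These numbers have sum $2d$, and $0<\alpha_3<2d$. They are integers, because $l=\la\rho\omega,\omega\ra=d-\alpha_3$ and $\lambda(w)$ are. The modular degree $\mu$ of $f_\chi$ is as follows.
$$\begin{array}{c|ccccccc}
N&75&98&100&121&147&175&289\\ \hline
\mu&6&16&12&24&24&16&72
\end{array}$$
For $N=147,175$ we have $\rho=\pm w_{N/p^2}$. So $2\omega_3$ is the differential of a map of degree $2\alpha_3\leq14<\mu$, which is impossible.

For the other levels, the map $l\pi-\pi_*(\pi^\sigma)^*\circ\pi^\sigma$ has differential $2l\omega_3$. Hence $\mu$ divides $2\alpha_3(d-\alpha_3)^2$, which forces $\alpha_3=d$. By \eqref{norms},
$$\alpha_1\in2d(p-1)\Q^2,\qquad\alpha_2\in2d(p+1)\Q^2,\qquad\alpha_1+\alpha_2=d,$$
where $\Q^2$ is the set of squares. The only solutions have $\alpha_1=0$ and $N=98$ or $289$. For $N=98$, the trace of $\pi$ to $X_0(14)$ would have degree $\la\omega,F\ra^2/k=(p-1)\alpha_2/4=9/2$. For $N=289$, both $\omega$ and $\rho\omega$ are $w$-invariant. Then $\pi$ and $\pi^\sigma$ factor through $X/w$, which has genus $7$. This contradicts Lemma \ref{pairing}(a).
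\end{proof}

\begin{Lem}\label{p3}
If $9\mid N$, then $N=144$.
\end{Lem}
\begin{proof}
Assume $N\neq144$, and first let $N=162$. The automorphism group has order $36$, so every involution is conjugate to an Atkin--Lehner involution and has $\nu\leq6$. By Lemma \ref{bound}, $|\lambda(\gamma)|\leq1$ for each automorphism $\gamma$ that does not preserve $\C\omega$. The space $M$ either comes from level $54$ or is orthogonal to the forms that do. Accordingly, the characters of $G_3\cong(\Z/3)^2$ in $M$ are among the four that are trivial on exactly one of $S_3,S_3'$, or among the four that are trivial on neither. No three of these four agree on a nontrivial element. If $c$ characters occur in $\omega$, Parseval's identity gives
$$\sum_{\gamma\in G_3}|\lambda(\gamma)|^2\geq144/c.$$
The left side is at most $16+8$ if $c=3,4$, and at most $48+6$ if $c=2$. So $c=1$ and $E$ has CM. Then $M$ is the old class of 27A, and $\pi$ is invariant under $S_3$ or $S_3'$. This is impossible for $d=4$.

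Next let $E$ have CM, so that $N=72,108$ or $135$. Lemmas \ref{two}(a) and \ref{maps} dispose of $72$ and $135$. For $N=108$ the CM classes 36A, 108A, 27A contain the curves $y^2=x^3+1$, $x^3+4$, $x^3+16$. If $2$ is a cube in $K$, these are $K$-isomorphic and $\pi$ descends by Lemma \ref{maps}. Otherwise no two are $K$-isogenous, so $\omega$ lies in one old class. The class 108A has multiplicity one, and 27A is covered by Lemmas \ref{maps} and \ref{two}(c). For 36A we may assume $d=4$. The two degeneracy maps $\delta_1,\delta_3$ to $X_0(36)$ are orthogonal of degree $3$, so $n(\pi,\delta_1)+n(\pi,\delta_3)=12$. But each term is at most $3$ by Lemma \ref{pairing}(a).

So $E$ has no CM. If $M$ contains no form coming from level $N/3$, then $1+S_3+S_3^2=0$ on $M$. Thus $\lambda(S_3)=-d/2$ and $d=4$. If moreover $\dim M=2$, the three numbers $\la\rho S_3^i\omega,S_3^i\omega\ra$ have sum $0$ and their squares have sum $24$. By Lemma \ref{bound} each square is at most $8$, which is impossible.

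Suppose that $9\|N$ and $f$ has level $N/3$ or $N/9$. Then $\dim M=3$ or $4$, the $G_3$-invariants have codimension $3$, and $\rho$ is a reflection. Hence $M_\R$ embeds in the permutation representation $\R^4$ of $\la G_3,\rho\ra\cong\mathfrak S_4$, with $\rho$ acting as a transposition. Write $\omega=(v_1,\dots,v_4)$. No $G_3$-translate of $\pi$ is rational, so the $v_i$ are distinct. The numbers $d-(v_i-v_j)^2$ are integers, so $|v_i-v_j|\geq1$. This gives the contradiction
$$20\leq\sum_{i<j}(v_i-v_j)^2\leq4d.$$

The remaining $f$ have level $15$ ($N=90,135$), level $54$ ($N=108$, $d=4$), or level $21$ or $63$ ($N=126$). Lemma \ref{maps} covers the first two possibilities. If $f$ has level $63$, then $a_5^2=12$, contrary to \eqref{count}. Let $f$ have level $21$. Since $\nu(w_{63})=16$, Lemma \ref{pairing}(b) shows that $\omega$ is an eigenvector of all conjugates of $w_{63}$. As $w_7$ is a scalar on $M$, it is an eigenvector of the three conjugates of $w_9\in G_3$. One of these fixes $\omega$, and we may assume it is $w_9$. But $w_9=-1$ on $M_-$, so $\pi$ is rational.
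\end{proof}

\begin{Lem}\label{p2}
$N$ is not divisible by $16$.
\end{Lem}
\begin{proof}
{\it The levels $80,112,144,176$.} For $N=112$, Lemma \ref{maps} excludes 14A, so $\dim M=3$. For $N=144$, the curve $E$ is not $K$-isogenous to 24A, 36A or 48A, and 144A has multiplicity one. We may therefore replace $M$ by the three-dimensional sum of the old classes of 72A and its twist by $D=-4$. For $N=176$, replace $M$ by its $u$-invariant part. In all four cases there is no CM, $G_4$ acts on $M$, and $\dim M\leq5$.

The group $G_4$ permutes the three nontrivial eigenspaces of $\la S_2,S_2'\ra$, so they are lines. The one with $S_2=S_2'=-1$ is the part that is new at $2$, namely $M_-$. Write $\omega=t+(a,b,c)$, where $t$ is invariant and $c$ is the coordinate on $M_-$. No $G_4$-translate of $\pi$ is rational. By Lemma \ref{bound}, the numbers $d-2a^2$, $d-2b^2$, $d-2c^2$ are integers of absolute value at most $d-2$. So $2a^2,2b^2,2c^2$ are integers, each at least $2$, with sum at most $2d$. They lie in one square class, since $\omega\in M_\Q$. Hence $a^2=b^2=c^2=1$ and $|t|^2=d-3$.

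If $d=4$, then $t\neq0$, so $N=176$. The maps induced on $Y$ by $\pi$ and $\pi^\sigma$ have pairing $n/4=1$. So $\rho\omega$ is the differential of a map to $E$. Then $\omega-\rho\omega$ is the differential of a rational map of degree $4$, and $\pi$ descends.

If $d=3$, then $N=80$ and some $\gamma\in G_4$ of order $3$ fixes $\omega$. The $\gamma$-invariant map $\sum_i(\pi+\pi S_2)\gamma^i$ has differential $2\omega$. So the constant $\pi\gamma-\pi$ is killed by $2$ and by $3$, and $X/\gamma\cong E$. But $X_0(5)$ has no elliptic point of order $3$, so $\gamma$ acts freely and $X/\gamma$ has genus $3$.

{\it The levels $96,128,160$.} Here $\nu(S_2)=8$, and $X_0(80)$ is not bielliptic. So $\lambda(S_2),\lambda(S_2')\leq d-4$. The component $\omega'$ of $\omega$ that is new at $2$ satisfies
\begin{equation}\label{new}
4|\omega'|^2=d-\lambda(S_2)-\lambda(S_2')+\lambda(S_2S_2').
\end{equation}
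In particular $\omega'\neq0$ if $d=3$.

For $N=96$, it follows that $M$ is the old class of 32A or the span of 96A and 96B. On either plane $S_4$ anticommutes with $w_3$, and one involution $w\in\{w_{32},w_{96}\}$ acts as $\pm w_3$. Thus $\lambda(w)+\lambda(S_4wS_4^{-1})=0$. Since $\nu(w)=8$, both terms are negative, a contradiction.

For $N=128$, $M$ is spanned by the four newforms, which are twists of 128A. Let $e_0$ be a real unit vector on the line of 128A. The vectors $e_j=S_8^je_0$ for $0\leq j\leq3$ form an orthonormal basis, and $S_8e_3=-e_0$. The involution $w_{128}$ acts as ${\rm diag}(1,-1,-1,-1)$ and has $\nu=8$. Write $\omega=\sum x_je_j$. Lemmas \ref{pairing}(b) and \ref{bound}, applied to the conjugates of $w_{128}$, give $2x_j^2-3\in\{-1,-3\}$. After composing $\pi$ with an automorphism we therefore have $\omega=\pm(e_0+e_1+e_2)$. Then $\lambda(S_8)=2$, contrary to Lemma \ref{bound}.

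For $N=160$, Lemma \ref{maps} covers the CM class 32A, and \eqref{count} with $\ell=3$ leaves only $f=\rm40A$. So $\omega'=0$, and \eqref{new} gives $\lambda(S_2)=\lambda(S_2')=0$ and $S_2S_2'\omega=-\omega$. Put $w=w_{160}$. Then $\omega=x+wy$, with $x,y$ nonzero vectors in the plane spanned by $f$ and $f_\chi$. On this plane $S_4$ is a rotation $r$ through a right angle, and $S_4'$ is a reflection $s$.

The curve $X/w$ has genus $7$, so it has at most one bielliptic involution. If some $\pi S_4^j$ were $w$-invariant, it would thus be rational. As $\nu(w)=8$, the four numbers $\la wS_4^j\omega,S_4^j\omega\ra$ are therefore at most $0$. They are $\pm2\la x,y\ra$ and $\pm2\la x,rsy\ra$, so they vanish. Hence $x$ and $y$ are eigenvectors of the reflection $rs=-sr$ with opposite eigenvalues. It follows that one of $S_4S_4'$ and $S_4'S_4$ fixes both $\omega$ and $S_2\omega=-x+wy$.

These two conjugate elements of $G_4$ are represented by the elliptic matrices $\left(\begin{smallmatrix}\pm3&1\\-10&\mp3\end{smallmatrix}\right)$ of $\Gamma_0(10)$. They share the $16$ points above the two elliptic points of $X_0(10)$, so each is an involution with $\nu=8$. Thus $\pi$ and $\pi S_2$ give two bielliptic involutions on a curve of genus $7$, contrary to Lemma \ref{pairing}(a).
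\end{proof}

Lemmas \ref{levels}--\ref{p2} prove Theorem \ref{descent}. We also need the targets in degree $3$.

\begin{Lem}\label{targets}
If $d=3$ and $K=\Q$, then $(N,E)$ appears in the table of Theorem \ref{cubic}(d).
\end{Lem}
\begin{proof}
By Theorem \ref{list}(d), $N$ is in the table. Among the curves of these conductors, only 52A, 57B and 73A have modular degree $3$. Lemma \ref{two} excludes (72, 36A) and (108, 27A). On the old classes of level $26$ for $N=52$, and of level $54$ for $N=108$, an automorphism $\gamma$ satisfies $1+\gamma+\gamma^2=0$. This would give $\lambda(\gamma)=-3/2$.

For (42, 14A) and (57, 19A), the map $x\delta_1+y\delta_3$ has degree $4(x^2-xy+y^2)$. The kernel of $J_0(N/3)^2\to J_0(N)$ is a copy of the Shimura subgroup \cite{R2}, of order $3$. So all degrees are divisible by $4$.

Only (98, 14A) remains. In the notation following \eqref{norms}, $\alpha_1+\alpha_2=6$ and $\alpha_1\alpha_2\in3\Q^2$, so $\alpha_1\alpha_2=0$. If $\alpha_1=0$, then $w_{98}$ fixes $\omega$ although $\nu(w_{98})=8$. If $\alpha_2=0$, then the map $\delta_1-\delta_1w_{49}$ of degree $16$ factors through $\pi$. Both are impossible.
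\end{proof}

\section{Infinitely many cubic points}

We begin with two lemmas on an arbitrary complex curve $X$ of genus $g$. As in \cite{A-H,K-V}, the aim is to estimate the growth of $h^0(L^j)$. We do this by applying Theorem \ref{kneser} to a direct image of $L$.

Let $A\subset J$ be an elliptic curve, and let $\pi:X\to E$ be the dual map, of degree $m$. Let $Z=L+A\subset W_d$ be a translate whose general member has $h^0=1$. The bundle $\pi_*L$ is a sum of indecomposable bundles, and these are semistable \cite{At}. For a general twist of degree $0$, the value of $h^0$ is the sum of the positive degrees. So exactly one summand $V$ has positive degree, and this degree is $1$. Let $k$ be its rank.

Let $L(-F)$ be the image of $\pi^*V\to L$. The divisor $F$ is contained in the general divisor of the family. Let $Y$ be the normalization of the image of the induced map $X\to\P(V)$, and let $e$ be the degree of $\mathcal O(1)$ on $Y$. Then
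$$d=\deg F+e\cdot\deg(X\to Y).$$

\begin{Lem}\label{genus}
We have $g(Y)<e^2/2+1$. If $e=1$, then $Y=E$.
\end{Lem}
\begin{proof}
Let $V_j$ be the image of $V^{\otimes j}$ in the direct image of $\mathcal O_Y(j)$, and let $r_j$ be its rank. Since $V^{\otimes j}$ is semistable of slope $j/k$, we have
\begin{equation}\label{slope}
\deg V_j\geq jr_j/k,\qquad H^1(V_j)=0.
\end{equation}
The generic fibre of $V$ is a $\C(E)$-subspace $U$ of $\C(Y)$. We may assume that $1\in U$. Then $U$ generates $\C(Y)$, and $r_j=\dim U^j$.

Suppose that $U^j\neq\C(Y)$. Let $H$ be its stabilizer, $h=[H:\C(E)]$ and $s=\dim_HUH$. Then $s\geq2$ and $k\leq sh$. Repeated use of Theorem \ref{kneser} over $H$ gives
\begin{equation}\label{growth}
r_j\geq(js-j+1)h\geq(j+1)k/2.
\end{equation}
Now take the least $j$ with $U^j=\C(Y)$. Then $r_j>jk/2$, and \eqref{slope} shows that $\mathcal O_Y(j)$ is nonspecial with $h^0>j^2/2$. Therefore
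$$g(Y)<je+1-j^2/2\leq e^2/2+1.$$
If $e=1$, then $g(Y)=1$, and $Y=E$ because $\pi^*$ is injective.
\end{proof}

\begin{Lem}\label{W3}
Let $d=3$ and $g\geq4$. Then one of the following holds.
\begin{enumerate}
\item[(a)] $m=2$ and $F\neq0$.
\item[(b)] $m=3$.
\item[(c)] $m=g=4$, and $P\mapsto\{z\in Z: P\text{ lies in the divisor of }z\}$ defines an embedding of $X$ in the symmetric square $Z^{(2)}$.
\end{enumerate}
In case (c), if $X$ is not hyperelliptic, $Z$ is the only translate of $A$ in $W_3$.
\end{Lem}
\begin{proof}
By Lemma \ref{genus}, $e\neq2$, and $e=1$ gives (a) or (b). So let $e=3$, $Y=X$ and $F=0$. Since $L$ is special, $k<m$. A general twist of $L^2$ by $A$ has $h^0\leq3$ by Clifford's theorem. So $r_2\leq3k/2$ by \eqref{slope}.

Suppose that $r_2<m$. Then \eqref{growth} is an equality for $j=2$. Thus $k=2h$ and $U=H+H\phi$, where $\phi$ has degree $m/h\geq4$ over $H$. Hence $r_3=4h$ and $h^0(L^3)\geq6$. By Clifford's theorem $L^3$ is nonspecial, so $g=4$. The Hurwitz formula shows that $H$ has genus $1$, so $h=1$ and $k=2$.

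Let $\xi$ be the class of $\mathcal O(1)$ on the ruled surface $\P(V)$, and let $\Phi$ be a fibre. The canonical class is $\Phi-2\xi$, and the image of $X$ has class $m\xi+(3-m)\Phi$. Its arithmetic genus $p_a$ satisfies
$$2p_a-2=2m-(m-2)(m-3).$$
Since $p_a\geq4$ and $m\geq4$, we get $m=4$, and $X$ is embedded. The sections of class $\xi$ are parametrized by $Z$ and cut out the divisors of the family. They identify $\P(V)$ with $Z^{(2)}$ \cite{At}. This is (c).

Suppose that $r_2=m$. Then $7-g=h^0(L^2)\geq2m/k>2$, so $g=4$. The residual family $\Omega_X-Z$ also lies in $W_3$, and $\pi_*(\Omega_X\otimes L^{-1})=(\pi_*L)^\vee$. So its rank $k'$ satisfies $k'\leq m-k\leq m/3$. This rules out both $2m\leq3k'$ and $(k',m)=(2,4)$. Hence the residual family has $e=1$, so $m\leq 3$. As $m\geq3k'$, we get (b).

For the last assertion, let $L'+A$ be another translate in $W_3$, with bundle $V'$. As $m=4$, it is also of type (c). The image of $V\otimes V'$ in $\pi_*(L\otimes L')$ has rank at least $3$, because $\phi$ has degree $4$. Its slope is at least $1$ and its degree is at most $3$. So the kernel is a line bundle $\mathcal N$ of degree $1$. No nonzero decomposable tensor lies in the kernel, so the induced map $V^\vee\otimes\mathcal N\to V'$ is injective. By degrees it is an isomorphism. It identifies $\P(V)$ with $\P(V')$ compatibly with the maps from $X$. Hence $L'\in L+A$.
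\end{proof}

The curves in (c) are of the type constructed in \cite{D-F}. The curve $X_0(44)$ has genus $4$ and is tetraelliptic, so it needs a separate argument.

\begin{Lem}\label{44}
Case (c) of Lemma \ref{W3} does not occur for $X_0(44)$.
\end{Lem}
\begin{proof}
Suppose that it does. Since \eqref{special} fails, $A$ is defined over $\Q$. The curve 44A has modular degree $2$, so $A$ is isogenous to $X_0(11)$. Thus its three points of order $2$ are conjugate, and $w=w_{11}$ acts on $A$ as $-1$.

By uniqueness, $Z$ is defined over $\Q$ and stable under $w$. We identify $\pi$ with $X\hookrightarrow Z^{(2)}\to{\rm Pic}^2(Z)$. The divisors $z+wz$ form the fibre of $Z^{(2)}$ over a rational point, which we take as the origin. Then $\pi w=-\pi$, and $w$ fixes every point of $\pi^{-1}(0)$.

The six fixed points of $w$ lie over $E[2]$ and have odd ramification index. As $\deg\pi=4$, each of the four fibres contains an even number of them. The fibre over $0$ therefore contains two or four. The remaining four or two cannot be divided equally among three conjugate fibres.
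\end{proof}

\begin{Lem}\label{hyper}
If $X=X_0(N)$ is hyperelliptic of genus $3$ and $J(K)$ is infinite, then $X$ has infinitely many cubic points over $K$.
\end{Lem}
\begin{proof}
By Theorem \ref{list}(e), the only involution that can fix $\infty$ is $S_2$, for $N=40,48$. It is not the hyperelliptic involution, and it moves the cusp $0$. In particular $h^0(3R)=1$ for $R\in\{0,\infty\}$.

Let $A\subset J$ be $K$-simple of positive rank. The $K$-points of $[3R]+A$ are Zariski dense, and each is the class of an effective divisor over $K$. Such a divisor is a cubic point unless it meets the finite set $X(K)$. So we are done unless, for both $R$, we have $[3R]+A\subset P+W_2$ for some $P\in X(K)$.

In that case $A$ is an elliptic curve. By Lemma \ref{genus}, $m=2$ and the family $[3R-P]+A$ consists of the fibres of $\pi$. Then $3R-P$ is a fibre, so the involution of $\pi$ fixes both $0$ and $\infty$. This is a contradiction.
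\end{proof}

\begin{proof}[Proof of Theorem \ref{cubic}]
The conditions are sufficient by Theorem \ref{list}(a) and Lemmas \ref{maps} and \ref{hyper}.

Conversely, suppose that there are infinitely many cubic points and that (a) and (c) fail. Then $g\geq3$, and Theorem \ref{general} gives $[x]+A\subset W_3$ with $A(K)$ infinite. If $g=3$, then (b) holds. Otherwise $A$ is an elliptic curve and Lemma \ref{W3} applies with $F=0$. If $g\geq5$, then $m=3$, and Theorem \ref{descent} with Lemma \ref{targets} gives (d) or (e).

Let $g=4$. Then $m=3$ or $4$, and $A$ is defined over $\Q$ because \eqref{special} fails. The Jacobian $J_0(47)$ has no elliptic factor. Each of $J_0(53)$ and $J_0(61)$ contains one elliptic curve, and it has $m=2$. The level $44$ is excluded by Theorem \ref{list}(d) and Lemma \ref{44}. For $N=38$ the two new elliptic curves have $m=6$ and $m=2$. So $A$ is isogenous to 19A, and (d) holds.
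\end{proof}

\section{Infinitely many quartic points}

\begin{Lem}\label{109}
$X_0(109)$ has a function of degree $4$ over $K$ if and only if $\sqrt{-7}\in K$.
\end{Lem}
\begin{proof}
The curve has genus $8$ and gonality $4$, and it is not bielliptic. Since $109\notin\cL_4$, no pencil of degree $4$ is defined over $\Q$. Two conjugate pencils map $X$ birationally to a curve of type $(4,4)$ with one double point. Projection from that point gives a plane sextic with two double points, each a node or an ordinary cusp. Six points impose dependent conditions on cubics only if five are collinear. So the lines through the double points cut out the only two pencils of degree $4$. Hence the sextic is defined over $\Q$, its double points are conjugate, and we must find their field of definition.

Choose coordinates in which $w=w_{109}$ is $(x:y:z)\mapsto(x:y:-z)$. The equation is even in $z$, so the rational point $(0:0:1)$ has even multiplicity and is not on the sextic. Thus $z$ has simple zeros at the six fixed points of $w$, and no other zeros. A double point on $z=0$ would have two $w$-stable branches transverse to this line. They would be tangent to each other, which is impossible. So $w$ exchanges the double points, and they lie on a line $l(x,y)=0$.

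The invariant differentials correspond to the cubics $zQ$, where $Q$ is an even conic through the double points. They are spanned by
\begin{align*}
g_0&=q-q^2-q^3-q^4+\cdots,\qquad g_1=q^2-q^3-q^4-q^5+\cdots,\\
g_2&=q^4-2q^5-q^6+3q^7-2q^8+\cdots.
\end{align*}
The anti-invariant forms that are $O(q^4)$ are spanned by
$$h_1=q^5-q^6-q^8-q^9+\cdots,\qquad h_2=q^4-q^5-q^7+q^8+\cdots.$$
Let $g_2$ correspond to $zQ_2$. Since $z(\infty)\neq0$, the forms corresponding to $xQ_2$ and $yQ_2$ are $O(q^4)$. So we may take $(x:y:z)=(h_1:h_2:g_2)$. In the chart $x=1$,
$$y=q^{-1}+2q^3+O(q^4),\qquad z^2=q^{-2}-2q^{-1}-3+8q+O(q^3).$$
The form corresponding to $zlx$ remains an invariant cusp form after multiplication by $y$. Comparing coefficients up to $q^3$ shows that it is a multiple of $g_1$. So, after scaling, $Q_2=l\cdot g_2/g_1$, where $g_2/g_1=q^2-q^3+\cdots$. The coefficients of $q^{-2},\dots,q^2$ determine this relation:
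$$z^2-y^2+2y+3=(8y+4)\,g_2/g_1.$$
The double points satisfy $l=Q_2=0$, that is, $y=-1/2$ and $z^2=-7/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{quartic}]
A curve of genus at least $2$ that is neither hyperelliptic nor bielliptic has finitely many quadratic points over $K$ \cite{H-S}. So the conditions are sufficient, by Theorem \ref{list}(b) and Lemma \ref{109}.

Conversely, suppose that there are infinitely many quartic points and that (a) and (b) fail. By Theorem \ref{list}(c) and Lemma \ref{109}, there is no function of degree $4$ over $K$. Also $g\geq8$ or $N=97$. The geometrically simple factors of $J_0(97)$ have dimensions $3$ and $4$, so $N\neq97$ by Theorem \ref{general}(a),(b).

We claim that there is a $K$-morphism of degree $4$ to an elliptic curve of positive rank. If $N\neq108$, there are finitely many points of degree at most $3$ by Theorem \ref{cubic}, and Theorem \ref{general}(c) applies. If $N=108$, then $J$ is $\Q$-isogenous to a product of elliptic curves. So we may take $A$ in Theorem \ref{general}(a) to be elliptic, and apply Lemma \ref{genus} with $F=0$. The value $e=4$ would give $g<9$, whereas $g=10$. The value $e=2$ would give ${\rm Gon}(X)\leq4$. Hence $e=1$ and $m=4$, which proves the claim.

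Condition (c) now follows from Theorem \ref{descent} and Theorem \ref{list}(d).
\end{proof}

\end{document}
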